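# Exact Erdős–Gallai stability for cliques, down to one third of the circumference

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known exact stability theorems for 2-connected graphs with no cycle of length at least $k$ reach one step below the extremal construction $H(n,k,\lfloor (k-1)/2\rfloor)$. We prove an exact characterization that reaches linearly many steps below it. It applies to edges and to cliques, for every order $n\ge k$. For edges it holds down to $H(n,k,b)$ for every $b\ge k/3$, and this range is best possible. For larger cliques our range is best possible up to one value of $b$.

## 1. Introduction

Fix integers $k\ge5$ and $s\ge2$, and put
$$c=k-1,\qquad \ell=\lfloor c/2\rfloor,\qquad g(t)=\binom{t}{s-1}.$$
The sequence $g$ is nondecreasing and convex, and $g(0)=0$. For a graph $G$, let $\operatorname{circ}(G)$ be its circumference and $N_s(G)$ its number of $s$-cliques. Let $\operatorname{lf}(G)$ be the maximum number of edges in a linear forest (a vertex-disjoint union of paths) in $G$. We write $d_U(x)=|N(x)\cap U|$.

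For $n\ge k$ and $2\le j\le\ell$, the graph $H(n,k,j)=K_j\vee(K_{k-2j}\cup\overline K_{n-k+j})$ is 2-connected and has circumference $c$. Its number of $s$-cliques is
$$h(n,j)=\binom{k-j}{s}+(n-k+j)\,g(j).$$
For $n\ge k$ this is convex in $j$. We use the same formula when $n<k$.

### Previous results

Let $G$ be 2-connected, with $n\ge k$ vertices and $\operatorname{circ}(G)<k$. Kopylov [6] (for $s=2$) and Luo [7] proved that $N_s(G)\le\max\{h(n,2),h(n,\ell)\}$. The stability problem is to describe $G$ when
$$N_s(G)>\max\{h(n,a),h(n,b)\},\qquad 2\le a\le b\le \ell. \tag{1}$$
To my knowledge, all exact descriptions so far require $b\ge\ell-1$.

* Füredi, Kostochka and Verstraëte [4], and the same authors with Luo [3], settled $s=2$ and $(a,b)=(3,\ell-1)$.
* Ma and Ning [8] settled $s=2$ and $(a,b)=(\delta+1,\ell-1)$, for $k\ge11$ and minimum degree at least $\delta$. They asked for a stability theorem at $(\delta+i,\ell-j)$ with $i,j$ fixed, for $\delta$-connected or 3-connected graphs.
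* Ma and Yuan [9, Theorem 1.1] treated $b=\ell-1$, $s\le\max\{2,\ell-1\}$ and sufficiently large $n$. Apart from some small $k$, they showed that $G\subseteq H(n,k,\ell)$ for odd $k$, and that deleting at most $\ell$ vertices leaves a star forest for even $k$; see also [10]. Ji and Ye [5] proved a conjecture posed in [9] as a tool for smaller $n$.
* Theorem 4.1 of [9] allows smaller $b$. It concerns maximal graphs avoiding an auxiliary family of subgraphs, and concludes only that the clique number is large or the $\ell$-core is small.

Further from the extremal number, Christoph, Müyesser and Wigderson [1] proved an approximate structure theorem, valid after deleting $o(kn)$ edges. Fomin, Golovach, Sagunov and Simonov [2] used path systems attached to a small dense or nearly bipartite subgraph for algorithmic purposes. Our two certificates below are similar in spirit.

### New results

For $U\subseteq V(G)$, a **$U$-forest** is a possibly empty union of vertex-disjoint paths in $G$, each with at least one edge and with both ends in $U$. Inner vertices may lie anywhere.

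* A set $A$ is a **hub** if $2|A|+e(F-A)<k$ for every $A$-forest $F$.
* A set $B$ is a **body** if $|B\cup V(F)|<k$ for every $B$-forest $F$.

For example, in $H(n,k,j)$ the $j$ dominating vertices form a hub, and the $(k-j)$-clique is a body.

Call an integer $b$ **admissible** if $k/3\le b\le\ell$ and
$$\sum_{t=k+1-2d}^{d}\bigl(g(t)-g(b)\bigr)\le0\qquad\text{for every }d\text{ with }b<d\le\ell. \tag{2}$$

**Theorem 1.** Let $b$ be admissible and $2\le a\le b$. Let $G$ be a 2-connected graph on $n\ge k$ vertices satisfying (1). Assume at least one of the following:

* (i) $a\le\delta(G)+1$, which is automatic for $a\le3$;
* (ii) $(n-c)\,g(b)\ge b\,(g(\ell)-g(b))$, which for $s=2$ reads $n-c\ge\ell-b$;
* (iii) $s=2$, and either $a\le k/6$ or $\delta(G)\ge k-2b$.

Then $\operatorname{circ}(G)<k$ **if and only if** $G$ has a hub with more than $b$ vertices or a body with more than $k-a$ vertices.

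If $a\le\delta(G)$, the second alternative can be omitted. If $\delta(G)\ge k-2b$, the hub $A$ can be required to satisfy the stronger inequality $2|A|+\operatorname{lf}(G-A)<k$.

Write $Z(n,k,\delta)=K_2\vee(K_{k-\delta-2}\cup tK_{\delta-1})$ when some $t$ gives this graph order $n$.

**Corollary 2.** Let $b$ be admissible and $2\le\delta<b$. Let $G$ be 2-connected on $n\ge k$ vertices, with $\delta(G)\ge\delta$, $\operatorname{circ}(G)<k$ and
$$N_s(G)>\max\{h(n,\delta+1),h(n,b)\}.$$
Then $G\subseteq H(n,k,\delta)$, or $G\subseteq Z(n,k,\delta)$, or $G$ has a hub $A$ with $b<|A|\le\ell$. If $|A|=\ell$, then $G\subseteq H(n,k,\ell)$ for odd $k$, and $G-A$ is a star forest for even $k$.

**Proposition 3.**

* (a) If $s=2$, every integer $b$ with $k/3\le b\le\ell$ is admissible.
* (b) If $(k+2)/3\le b<\ell$, it suffices to check (2) for $d=\ell$. In particular, $(\ell-2)g(b)\ge\binom{\ell+1}{s}$ suffices.
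* (c) If $k\ge15$ and $s\le\ell-1$, then $\ell-1$ is admissible.
* (d) Let $s\le\ell+1$ and $2\le b<\ell$. Suppose that for all large $n$, every 2-connected $n$-vertex graph with circumference less than $k$ and more than $\max\{h(n,2),h(n,b)\}$ copies of $K_s$ has a hub with more than $b$ vertices. Then $b\ge k/3$, and $b+1$ is admissible.

Thus the range of $b$ is optimal for $s=2$, and misses at most one value for $3\le s\le\ell+1$. For fixed $s$ and $k\to\infty$, the least admissible $b$ is
$$\left(\max\left\{\tfrac13,\ \tfrac12s^{-1/(s-1)}\right\}+o(1)\right)k.$$

For $k\ge15$, the single case $b=\ell-1$ gives Theorem 1.1 of [9], with "$n$ sufficiently large" replaced by the exact threshold (1). For $k\le14$, finitely many pairs $(k,s)$ treated there are outside our range.

Theorem 1 also answers the question of Ma and Ning for $k\ge6(i+2j+1)$, assuming only 2-connectivity. Take $b=\ell-j$ and $a=\min\{\delta+i,b\}$. If $\delta(G)<k-2b$, then $a\le i+2j+1\le k/6$, so (iii) always holds.

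The proof uses Kopylov's saturation and disintegration method [6] together with Pósa rotations, a combination also used in [9]. The new ingredients are a rotation argument for linear forests that produces a set meeting few cliques (Lemma 5), and a clique count that forces many dominating vertices (Lemma 9). The proof of Theorem 1 quotes only the theorems of Menger and Vizing.

## 2. Rotating linear forests

Part (a) of the next lemma, without virtual edges, is the classical Pósa–Kopylov lemma. A *run* of a set of vertices on a path is a maximal subset of consecutive vertices.

**Lemma 4.** Let $\Gamma$ be a 2-connected graph whose edges are labelled real or virtual, and in which every cycle has at most $c$ real edges. Let $P=v_0\dots v_r$ be a path that contains all virtual edges and has $q\ge c$ real edges. Let $X$ and $Y$ be nonempty sets of neighbours on $P$ of $v_0$ and $v_r$, respectively. Assume that:

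* for $v_i\in X$, the edges $v_{i-1}v_i$ and (if $i\ge2$) $v_{i-2}v_{i-1}$ are real;
* for $v_i\in Y$, the edge $v_iv_{i+1}$ is real.

Then:

* (a) $|X|+|Y|\le c$;
* (b) if $q>c$ and $X$ has $\rho$ runs, then $|X|+|Y|+\rho-2\le c$.

*Proof.* The ends of $P$ are nonadjacent, since otherwise some cycle has $q+1$ real edges. Call $(i,j)$ *crossing* if $i<j$, $v_i\in Y$ and $v_j\in X$. For such a pair, the cycle
$$C_{ij}=v_0\dots v_i\,v_r\dots v_j\,v_0$$
has at least $q-(j-i)+2$ real edges. Hence $j-i\ge2$, and $j-i\ge3$ in case (b).

Call the edges $v_{i-1}v_i$ with $v_i\in X$, and $v_iv_{i+1}$ with $v_i\in Y$, *primary*. In case (b), call $v_{i-2}v_{i-1}$ *secondary* if $i\ge2$, $v_i\in X$ and $v_{i-1}\notin X$. All these edges are real, and they are distinct by the bounds on crossing pairs. There are $|X|+|Y|$ primary edges and, in case (b), at least $\rho-1$ secondary edges.

It therefore suffices to find a cycle that retains all but at most two primary edges and one secondary edge, and has two real edges besides the retained ones.

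If there is a crossing pair, take $C_{ij}$ with $j-i$ minimum. It loses only the primary edges $v_iv_{i+1}$ and $v_{j-1}v_j$, and possibly the secondary edge $v_{j-2}v_{j-1}$.

Otherwise let $v_\alpha$ be the last vertex of $X$ and $v_\beta$ the first vertex of $Y$, so $1\le\alpha\le\beta<r$. There are two disjoint paths between $\{v_0,\dots,v_\alpha\}$ and $\{v_\beta,\dots,v_r\}$, with no inner vertex in these sets, whose ends include $v_\alpha$ and $v_\beta$. For $\alpha<\beta$, apply the augmenting-path form of Menger's theorem to the path $v_\alpha\dots v_\beta$. For $\alpha=\beta$, take the trivial path $v_\alpha$ and a path in $\Gamma-v_\alpha$.

Let the other two ends be $v_u$ and $v_w$, where $u<\alpha$ and $w>\beta$. Let $v_j$ be the first vertex of $X$ after $v_u$, and $v_i$ the last vertex of $Y$ before $v_w$. The two connecting paths form a cycle with
$$v_u\dots v_0\,v_j\dots v_\alpha\qquad\text{and}\qquad v_w\dots v_r\,v_i\dots v_\beta.$$
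The discarded segments $v_u\dots v_j$ and $v_i\dots v_w$ contain two primary edges and at most one secondary edge. They are replaced by the real edges $v_0v_j$ and $v_rv_i$. ∎

Call $U\subseteq V(G)$ **tame** if every $U$-forest has at most $c$ edges.

**Lemma 5.** Let $G$ be 2-connected with $\operatorname{circ}(G)\le c$. Suppose that $U$ is not tame and $\delta(G[U])\ge1$. Then there are a nonempty set $S\subset U$ and a vertex $y\in U\setminus S$ with no neighbour in $S$, such that every $x\in S$ satisfies
$$d_U(x)\le\ell\qquad\text{and}\qquad 2d_U(x)+d_{U\setminus S}(x)\le k+1.$$

*Proof.* Among the $U$-forests with more than $c$ edges, consider those with the least number $t$ of components. Call such a forest *optimal* if it has as many edges as possible. In an optimal forest, every neighbour in $U$ of an end lies on the forest. Also, ends of different components are nonadjacent.

Call a pair of vertices *terminal* if they are two ends of an optimal forest, lying in different components when $t\ge2$. Terminal pairs are nonadjacent; for $t=1$ this follows from $\operatorname{circ}(G)\le c$. Among all vertices in terminal pairs, choose $y$ with $d_U(y)$ maximum. Let $S$ be the set of all $x$ such that $\{x,y\}$ is terminal.

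Fix $x\in S$ and a corresponding optimal forest $F$. Add $t-1$ virtual edges joining the components of $F$ into a path $P$ from $x$ to $y$. Let $\Gamma$ be $G$ together with these edges, all edges of $G$ being real. The virtual edges form a matching inside $U$. So deleting them from a cycle that uses some of them leaves a $U$-forest with fewer than $t$ components. Hence every cycle of $\Gamma$ has at most $c$ real edges.

Put $X=N_G(x)\cap U$ and $Y=N_G(y)\cap U$. Write $z^-$ and $z^+$ for the predecessor and successor of $z$ on $P$. Since ends of different components are nonadjacent, $z^-z$ is real for $z\in X$, and $zz^+$ is real for $z\in Y$. If $z\in X$ and $z^{--}z^-$ were virtual, then $F-z^-+xz$ would be a $U$-forest with $e(F)$ edges and $t-1$ components. So Lemma 4 applies.

Suppose that $z,z^+\in X$. Then $P-zz^++xz^+$ is a path from $z$ to $y$ with the same virtual edges. Deleting them leaves $t$ paths with ends in $U$ and with $e(F)$ edges in total. None is a single vertex, by the minimality of $t$. They form an optimal forest, so $z\in S$.

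Thus every vertex of $X\setminus S$ is the last vertex of a run, and $X$ has at least $d_{U\setminus S}(x)$ runs. Since $|X|\le|Y|$, Lemma 4 gives both inequalities. ∎

## 3. Saturated graphs

Call $G$ **saturated** if it is 2-connected, $\operatorname{circ}(G)\le c$, and adding any edge creates a cycle of length at least $k$. In such a graph, any two nonadjacent vertices are joined by a path with at least $c$ edges. A vertex of $U$ is **universal in $U$** if it is adjacent to all other vertices of $U$.

**Lemma 6.** Let $G$ be saturated, let $U$ be tame, and let $A$ be a set of vertices universal in $U$.

* (a) Nonadjacent vertices $x,y\in U$ satisfy $d_U(x)+d_U(y)\le c$.
* (b) Every $U$-forest $F$ with $|U\cup V(F)|\ge k$ satisfies $2|A|+e(F-A)\le c$.
* (c) If $U$ is not a clique, then $2|A|+\operatorname{lf}(G[U\setminus A])\le c$.

*Proof.* (a) Take an $x$–$y$ path with at least $c$ edges. By tameness it has exactly $c$ edges and contains all neighbours of $x$ and $y$ in $U$. The claim is clear if one of the two degrees is zero. Otherwise apply Lemma 4(a).

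(b) Delete the edges of $F$ inside $A$, and add the missing vertices of $U$ as isolated vertices. Then add edges between $A$ and $U\setminus A$ for as long as this keeps a linear forest. All ends of the resulting paths lie in $U$. If every vertex of $A$ now has degree 2, the forest has $2|A|+e(F-A)$ edges, and tameness finishes the proof.

Otherwise some $u\in A$ is an end of its path, which may be trivial. By maximality, every other path has its ends in $A$. So the paths can be joined cyclically by edges that have an end in $A$. This gives a cycle on $U\cup V(F)$, a contradiction.

(c) Take a path on at least $k$ vertices between two nonadjacent vertices of $U$. Its edges that are not inside $U$ form a $U$-forest $E$ with $|U\cup V(E)|\ge k$.

Let $L$ be a linear forest in $G[U\setminus A]$. We insert the paths of $E$ into $L$ one at a time. Before inserting a path with ends $u,v$, do the following:

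1. Delete the current edges at its inner vertices.
2. Delete one edge at $u$, if there is one. If $u$ and $v$ are in the same component, choose the edge leading towards $v$.
3. Delete one edge at $v$, if there is one.

The insertion then keeps a linear forest. Only edges of $L$ are deleted, since the paths of $E$ are disjoint.

In total we delete at most $\sum_{v\in U\setminus A}\deg_E(v)$ edges. This sum is at most $e(E-A)$, because no edge of $E$ has both ends in $U$. We obtain a $U$-forest $F\supseteq E$ with $e(F-A)\ge e(L)$. Now apply (b). ∎

The next lemma extends Kopylov's second disintegration, which is the case $A=W$.

**Lemma 7.** Let $G$ be saturated on $n$ vertices, and let $A$ be a nonempty clique. Put
$$W=\bigcap_{v\in A}N[v],\qquad j=\max\{k-|W|,\ k+1-2|A|\},$$
and suppose that $0\le j<\delta(G[W])$. Then
$$N_s(G)\le N_s(G[W])+(n-|W|)\,g(j).$$
If $W\ne V(G)$, then also $\delta(G)\le j$.

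*Proof.* It suffices to show that the vertices outside $W$ can be deleted one at a time, each having degree at most $j$ when deleted. Suppose not. Then there is a set $T\supsetneq W$ with $\delta(G[T])>j$.

A vertex of $T\setminus W$ has a non-neighbour in $A$. So some path with at least $c$ edges starts in $A$ and ends in $T$. Let $P$ be a longest such path, from $x\in A$ to $y\in T$. By maximality, $P$ contains $A$ and $Y=N(y)\cap T$. We have $|Y|\ge j+1$.

If $W\subseteq V(P)$, Lemma 4(a) with $X=W\setminus\{x\}$ gives $|W|+j\le c$. This contradicts the definition of $j$.

So there is a vertex $w\in W\setminus V(P)$. No two vertices of $A$ are consecutive on $P$, since $w$ could be inserted between them. Apply Lemma 4(b) to the path $wP$, with $X=A$ and $\rho=|A|$. This gives $2|A|+j-1\le c$, again contradicting the definition of $j$. ∎

## 4. Counting cliques in a tame set

**Lemma 8.** If $\operatorname{lf}(J)\le m$, then $2e(J)\le m\cdot\max\{\Delta(J),m+1\}$.

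*Proof.* We use induction on $m$; the cases $m\le1$ are clear. Let $m\ge2$. Let $J'\supseteq J$ be an edge-maximal graph on $V(J)$ with $\operatorname{lf}(J')\le m$. Degrees below are taken in $J'$.

First, nonadjacent vertices $x,y$ satisfy $d(x)+d(y)\le m$. This is the closure lemma of Ning and Wang [11], and we recall its proof. By maximality, $J'$ has a spanning linear forest $F$ with $m$ edges in which $x$ and $y$ are ends of different, possibly trivial, paths. Orient the paths so that $x$ is first on its path and $y$ is last on its path. As $F$ cannot be enlarged, each neighbour of $x$ has a predecessor and each neighbour of $y$ has a successor. If $d(x)+d(y)>m$, some edge $uu^+$ of $F$ has $xu^+,yu\in E(J')$. Then $F-uu^++xu^++yu$ is a larger linear forest, a contradiction.

Suppose that some vertex $v$ has $d(v)\ge m+1$. A linear forest with $m-1$ edges in $J'-v$ would have at most $m-2$ vertices of degree 2. So three neighbours of $v$ would have degree at most 1 in it, and two of these would lie in different components. Joining both to $v$ would give $m+1$ edges. Hence $\operatorname{lf}(J-v)\le m-2$, and the result follows from $e(J)\le\Delta(J)+e(J-v)$ by induction.

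Now suppose that $\Delta(J')\le m$. The vertices of degree greater than $m/2$ form a clique $K$, of size $\kappa$ say. If $J'-K$ has an edge $xy$, then $\operatorname{lf}(J'-x-y)\le m-1$, and induction gives
$$e(J')\le (m-1)+\binom m2\le\binom{m+1}2.$$
Otherwise $e(J')\le\binom\kappa2+\kappa(m+1-\kappa)\le\binom{m+1}2$. ∎

We shall use the following observation twice. In any ordering of the vertices, a vertex with $t$ earlier neighbours is the last vertex of at most $g(t)$ copies of $K_s$. Order a set $S\subseteq U$ uniformly at random and place it after $U\setminus S$. Then the number of earlier neighbours of $x\in S$ is uniform on the integers from $d_{U\setminus S}(x)$ to $d_U(x)$. Therefore
$$N_s(G[U])-N_s(G[U\setminus S])\le\sum_{x\in S}\operatorname{mean}\{g(t):d_{U\setminus S}(x)\le t\le d_U(x)\}. \tag{3}$$

**Lemma 9.** Let $G$ be saturated. Let $U$ be a tame set that is not a clique and has exactly $p$ universal vertices. Then
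$$N_s(G[U])\le h(|U|,j)\qquad\text{whenever }p\le j\le\delta(G[U]).$$

*Proof.* Let $J$ be $G[U]$ with its universal vertices deleted. Put $m=c-2p$ and $\beta=j-p$. Degrees below are taken in $J$. Every vertex has degree at least $\beta$ and has a non-neighbour in $J$. By Lemma 6, $\operatorname{lf}(J)\le m$, and nonadjacent vertices have degree sum at most $m$. In particular, $\Delta:=\Delta(J)\le m-\beta$.

Define
$$f(t)=\max\{0,\ g(p+t)-g(j)\},\qquad \Phi(d)=\sum_{t=0}^df(t),\qquad \Sigma=\sum_{x\in V(J)}\frac{\Phi(d(x))}{d(x)+1}.$$
By (3) with $S=V(J)$,
$$N_s(G[U])-|U|g(j)\le\sum_{t=0}^{p-1}\bigl(g(t)-g(j)\bigr)+\Bigl(\sum_x\frac1{d(x)+1}\Bigr)\sum_{t=p}^{j-1}\bigl(g(t)-g(j)\bigr)+\Sigma.$$
On the other hand,
$$h(|U|,j)-|U|g(j)=\sum_{t=0}^{j-1}\bigl(g(t)-g(j)\bigr)+\Phi(m-\beta).$$
We have $\sum_x1/(d(x)+1)\ge1$, and $g(t)\le g(j)$ for $t<j$. So it suffices to prove
$$\Sigma\le\Phi(m-\beta). \tag{4}$$

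The sequence $f$ is convex and vanishes on $[0,\beta]$. So $f(t)/t$ is nondecreasing for $t\ge1$, and $f(t)/(t-\beta)$ is nondecreasing for $t>\beta$. It follows that
$$r(d)=\frac{\Phi(d)}{d(d+1)}\quad(\text{with }r(0)=0)\qquad\text{and}\qquad\frac{\Phi(d)}{\binom{d-\beta+1}2}\quad(d>\beta)$$
are nondecreasing. Note that $\Sigma=\sum_x d(x)\,r(d(x))$.

*Case 1: $\Delta>m/2$.* Put $\gamma=m-\Delta$, so $\gamma\ge\beta$ and $m\ge2\gamma+1$. Every non-neighbour of a vertex of maximum degree has degree at most $\gamma$. So at most $\Delta+1$ vertices have degree greater than $\gamma$. Lemma 8 gives $2e(J)\le m(m+1)$. Hence
$$\Sigma\le r(\gamma)\,m(m+1)+\bigl(r(\Delta)-r(\gamma)\bigr)\Delta(\Delta+1)=\Phi(\Delta)+\frac{2m+1-\gamma}{\gamma+1}\,\Phi(\gamma).$$
If $\gamma=\beta$, this is (4). Otherwise put $\varepsilon=\gamma-\beta$ and $\sigma=f(\gamma)/\varepsilon$. Then $\Phi(\gamma)\le\sigma\varepsilon(\varepsilon+1)/2$, while
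$$\Phi(m-\beta)-\Phi(\Delta)\ge\sigma\sum_{t=m-\gamma+1}^{m-\beta}(t-\beta)=\frac{\sigma\varepsilon}2(2m+1-\gamma-3\beta).$$
So (4) follows from
$$\frac{\varepsilon+1}{\gamma+1}(2m+1-\gamma)=\Bigl(1-\frac{\beta}{\gamma+1}\Bigr)(2m+1-\gamma)\le2m+1-\gamma-3\beta.$$
The last step uses $2m+1-\gamma\ge3(\gamma+1)$.

*Case 2: $\Delta\le D:=\lfloor m/2\rfloor$.* If $D=\beta$, then $\Sigma=0$. So let $\varepsilon=D-\beta\ge1$. By Vizing's theorem, $J$ has a proper edge colouring with $D+1$ colours. The two largest colour classes contain at least $2e(J)/(D+1)$ edges and form disjoint paths and even cycles. Deleting one edge from each cycle shows that $2e(J)\le\frac43m(D+1)$. Thus
$$\Sigma\le2e(J)\,r(D)\le\frac{4m}{3D}\,\Phi(D).$$
Also $\Phi(m-\beta)\ge R\,\Phi(D)$, where $R=\binom{m-2\beta+1}2\big/\binom{\varepsilon+1}2$. If $m=2D$, then
$$R=\frac{2(2\varepsilon+1)}{\varepsilon+1}\ge3>\frac{4m}{3D}.$$
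If $m=2D+1$, then
$$R=\frac{2(2\varepsilon+1)}{\varepsilon}>4\ge\frac{4m}{3D}.$$
This proves (4). ∎

## 5. Proofs of Theorem 1 and Corollary 2

### A large hub or body excludes long cycles

Let $D$ be a hub with $|D|>b$ or a body with $|D|>k-a$. For a hub, every $D$-forest has at most $c-2|D|\le k/3-3$ edges avoiding $D$. For a body, every $D$-forest has at most $a-2<k/2-1$ vertices outside $D$.

Suppose that $C$ is a cycle of length $L\ge k$, and let $t=|V(C)\cap D|$.

If $t\le1$, take two disjoint paths from $C$ to $D$, one of them trivial if $t=1$. Together with the longer arc of $C$ between them, they form a path with at least $k/2$ edges that meets $D$ exactly in its ends. This violates the bound in either case.

If $t\ge2$, the vertices of $D$ divide $C$ into $t$ arcs. Remove the edges and inner vertices of a shortest arc, of length $\lambda\le L/t$. The remaining path $Q$ is a $D$-forest, and
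$$e(Q-D)\ge L-\lambda-2(t-1),\qquad |V(Q)\setminus D|=L-\lambda+1-t.$$

Let $D$ be a hub. If $\lambda\le2$, then $2|D|+e(Q-D)\ge L$, a contradiction. Otherwise $2\le t\le L/3$, and concavity in $t$ gives the contradiction
$$e(Q-D)\ge L-L/t-2t+2\ge\min\{L/2-2,\ L/3-1\}>k/3-3.$$

Let $D$ be a body. If $\lambda=1$, then $|D\cup V(Q)|\ge L$. Otherwise $2\le t\le L/2$ and $|V(Q)\setminus D|\ge L+1-L/t-t\ge L/2-1$. Both are contradictions.

### Finding the hub or body

Now assume $\operatorname{circ}(G)<k$. The hypotheses survive adding edges, and the conclusions survive deleting edges. So we may assume that $G$ is saturated. By (1) and convexity,
$$N_s(G)>h(n,j)\qquad\text{for all }a\le j\le b. \tag{5}$$

**Step 1: a large clique gives a body.** Suppose that a maximum clique $W$ has size $k-j$ with $j<b$. Here $j\ge1$. Lemma 7 with $A=W$ gives $N_s(G)\le h(n,j)$ and $\delta(G)\le j$. By (5),
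$$\delta(G)\le j<a. \tag{6}$$
Every $W$-forest $F$ extends to a cycle on $W\cup V(F)$, so $W$ is a body with more than $k-a$ vertices. By (6), this case cannot occur when $a\le\delta(G)$.

From now on, assume that every clique has at most $k-b$ vertices.

**Step 2: a dense tame set.** Choose a smallest set $U$ with $|U|\ge b$ and $N_s(G[U])>h(|U|,b)$. The set $V(G)$ qualifies, so $U$ exists. For $b\le u\le k-b$ we have
$$h(u,b)-\binom us=\sum_{t=u}^{k-b-1}\bigl(g(t)-g(b)\bigr)\ge0.$$
Hence $|U|>k-b$, and $U$ is not a clique.

By minimality, every nonempty $S\subset U$ with $|U\setminus S|\ge b$ meets more than $g(b)|S|$ of the $s$-cliques of $G[U]$. Taking $|S|=1$ gives $\delta(G[U])>b$.

Suppose that $U$ is not tame, and take $S$ and $y$ from Lemma 5. Then $|U\setminus S|\ge d_U(y)>b$. For $x\in S$ and $d=d_U(x)$, we have
$$b<d\le\ell\qquad\text{and}\qquad d_{U\setminus S}(x)\le k+1-2d\le d.$$
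Since $g$ is nondecreasing, the term of $x$ in (3) is at most the mean of $g$ on $[k+1-2d,d]$. By (2), this is at most $g(b)$. So $S$ meets at most $g(b)|S|$ cliques, a contradiction.

Thus $U$ is tame. By Lemma 9 with $j=b$, it has more than $b$ universal vertices.

**Step 3: the hub.** Let $W\supseteq U$ be the intersection of the closed neighbourhoods of the universal vertices of $U$. Let $A$ be the set of all vertices universal in $W$, and put $p=|A|$. Then
$$p>b,\qquad W=\bigcap_{v\in A}N[v],\qquad \delta(G[W])\ge p.$$

The set $W$ is tame. Otherwise, the set $S$ from Lemma 5 is disjoint from $A$, because $y$ has no neighbour in $S$. Any $x\in S$ then gives $3p\le k+1$, contradicting $p\ge k/3+1$.

Lemma 6(c) now gives $p\le\ell$. Put
$$N=|W|,\qquad j=\max\{k-N,\ k+1-2p\}.$$
Since $N>k-b$ and $k\le3b$, we have $2\le j<b<p$. So Lemma 7 applies to $A$.

If $N\ge k$, then $A$ is a hub by Lemma 6(b). If in addition $\delta(G)\ge k-2b$, then $j=k+1-2p<\delta(G)$. Lemma 7 then forces $W=V(G)$, and Lemma 6(c) gives $2p+\operatorname{lf}(G-A)<k$.

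It remains to rule out $N\le c$. In that case Lemmas 7 and 9 give $\delta(G)\le j$ and
$$N_s(G)\le M:=h(N,p)+(n-N)g(j)\le h(c,p)+(n-c)g(j). \tag{7}$$

**Step 4: $M\le h(n,j+1)$.** First suppose that $j=k-N$. Then
$$h(n,j+1)-M\ge\sum_{t=k-p}^{k-j-2}g(t)+g(j+1)-(p-j)g(p).$$
The sum has $p-j-1\ge1$ terms, each at least $g(p)$. Its last term is at least $g(2p-j-1)$, and $g(2p-j-1)+g(j+1)\ge2g(p)$ by convexity. So the right side is nonnegative.

Now suppose that $j=k+1-2p$. We use $h(c,i)=\binom{k-i}s+(i-1)g(i)$, the last bound in (7), and $n-c\ge1$. They give
$$h(n,j+1)-M\ge\binom j{s-2}+\sum_{i=j+1}^{p-1}\left[g(i+p-2)-g(i)-i\binom i{s-2}\right].$$
By Vandermonde's identity, with $\binom{i}{-1}=0$,
$$g(i+p-2)\ge g(i)+(p-2)\binom i{s-2}+\binom{p-2}2\binom i{s-3}.$$
So the terms with $i\le p-2$ are nonnegative, and it suffices to show that
$$\binom j{s-2}+\binom{p-2}2\binom{p-1}{s-3}\ge\binom{p-1}{s-2}.$$
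Here $j\ge2$ and $p\ge4$. For $s=2$, equality holds. For $s=3$, use $\binom{p-2}2\ge p-3$. For $s\ge4$, use $\binom{p-1}{s-2}\le\frac{p-2}2\binom{p-1}{s-3}$.

**Step 5: the contradiction.** Since $j+1\le b$, Step 4 and (5) give $\delta(G)+1\le j+1<a$. This contradicts (i).

For (ii) and (iii), we use the identity
$$h(n,b)-M=\sum_{t=k-p}^{k-b-1}\bigl(g(t)-g(p)\bigr)-(N-k+b)\bigl(g(p)-g(b)\bigr)+(n-N)\bigl(g(b)-g(j)\bigr).$$
By convexity, the sum is at least
$$(p-b)\bigl(g(k-p)-g(p)\bigr)\ge(k-2p)\bigl(g(p)-g(b)\bigr),$$
and $g(b)-g(j)\ge(b-j)g(b)/b$. Also $(k-N)+(k-2p)\ge j$, because both summands are positive. Therefore
$$0>h(n,b)-M\ge(b-j)\left[(n-N)\frac{g(b)}b-\bigl(g(p)-g(b)\bigr)\right]. \tag{8}$$
As $N\le c$ and $p\le\ell$, this contradicts (ii).

Finally let $s=2$. Then (8) gives $k-N\le n-N<p-b<k-2b$. Also $k+1-2p<k-2b$. Hence $\delta(G)\le j<k-2b$, and (iii) forces $a\le k/6$. In that case
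$$h(c,p)-h(c,a)=\sum_{i=a}^{p-1}(3i+1-k)\le0,$$
since $p\le(k-1)/2$. As $j<a$, (7) gives $N_s(G)\le h(n,a)$, contradicting (1). This proves Theorem 1. ∎

### Proof of Corollary 2

We use the following theorem of Yuan [12]. A 2-connected $n$-vertex graph with clique number $\omega$ and minimum degree $\delta$ has circumference at least $\min\{n,\omega+\delta\}$, unless it is $H(n,\omega+\delta,\delta)$ or $Z(n,\omega+\delta,\delta)$.

Run the proof above with $a=\delta+1$. If Step 1 applies, then (6) shows that the saturated graph has minimum degree $\delta$ and clique number $k-\delta$. By Yuan's theorem it is $H(n,k,\delta)$ or $Z(n,k,\delta)$. Otherwise we obtain a hub $A$ with $b<|A|\le\ell$.

Suppose that $|A|=\ell$. By 2-connectivity, each edge of $G-A$ lies on a path that meets $A$ exactly in its two ends. For odd $k$, the hub condition forbids such a path. So $G-A$ has no edges, and $G\subseteq H(n,k,\ell)$.

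For even $k$, such a path has at most two inner vertices. So the ends of each edge of $G-A$ can be matched to distinct neighbours in $A$. If $uvw$ is a path in $G-A$, then $u$ and $w$ cannot be so matched, and hence they have the same unique neighbour in $A$. This excludes triangles in $G-A$.

If $uvwz$ were a path in $G-A$, then $u,w$ would share a unique neighbour in $A$, and $v,z$ would share a different one. This would give a path with ends in $A$ and four inner vertices outside $A$. Thus $G-A$ is a star forest. ∎

## 6. Proof of Proposition 3

(a) For $s=2$ and $d>b\ge k/3$, the mean of $g$ on $[k+1-2d,d]$ is $(k+1-d)/2\le(k-b)/2\le b$.

(b) For $b\le d\le\ell$, let $T(d)$ be the sum in (2), and put
$$\theta(d)=g(d)+g(k+1-2d)+g(k+2-2d)-3g(b).$$
Then $T(d)-T(d-1)=\theta(d)$ for $d>b$. We have $T(b)\le0$, and $\theta(b)\le0$ because $k+2-2b\le b$. Since $\theta$ is convex, it stays positive once it becomes positive. Hence $T(d)\le\max\{T(b),T(\ell)\}$.

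The sum $T(\ell)$ has $3\ell-k\ge\ell-2$ terms. So $T(\ell)\le\binom{\ell+1}s-(\ell-2)g(b)$, which proves the last assertion.

(c) Here $\ell\ge7$ and $\ell-1\ge(k+2)/3$. For $2\le s\le\ell-1$,
$$\frac{\binom{\ell+1}s}{g(\ell-1)}=\frac{\ell(\ell+1)}{s(\ell+1-s)}\le\frac{\ell(\ell+1)}{2(\ell-1)}\le\ell-2.$$
Now apply (b).

(d) Consider $G=K_w\vee(K_q\cup tK_r)$, where $t$ is large, $w\ge2$, $q\ge r\ge2$ and $w+q+(w-1)r=c$. This graph is 2-connected and has circumference $c$.

Any two vertices $u,v$ that are not both in $K_w$ are joined by a path $P$ with at least $c-1$ edges. Indeed, if they are adjacent, then $uv$ lies on a longest cycle. Otherwise there is a $u$–$v$ path covering $K_w$ and $w+1$ of the other cliques, including $K_q$.

If a set $A$ contains $u$ and $v$, then at most $2|A|-2$ edges of $P$ meet $A$. So $2|A|+e(P-A)\ge k$. Thus every hub of $G$ has at most $w$ vertices.

As $t\to\infty$, the ratio $N_s(G)/n$ tends to the mean of $g$ on $[w,w+r-1]$, while $\max\{h(n,2),h(n,b)\}/n$ tends to $g(b)$. By the hypothesis of (d), this mean is at most $g(b)$ whenever $w\le b$.

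Taking $(w,r)=(2,\ell-1)$ gives
$$\sum_{i=2}^{\ell}g(i)\le(\ell-1)\,g(b). \tag{9}$$
In particular $g(b)>0$, since $s\le\ell+1$. If $3b\le c$, we may also take $(w,r)=(b,2)$. This gives $g(b+1)\le g(b)$, a contradiction. So $b\ge k/3$.

If $b+1=\ell$, then $b+1$ is admissible by definition. Otherwise $b\le\ell-2$, and by (9) the mean of $g$ on $[k+1-2\ell,\ell]$ is at most
$$\frac{\ell-1}{\ell-2}\,g(b)\le\frac{b+1}b\,g(b)\le g(b+1).$$
By (b), $b+1$ is admissible. ∎

## References

1. M. Christoph, A. Müyesser and Y. Wigderson, Robustness and hyperstability for the Erdős–Gallai theorem, arXiv:2607.02483.
2. F. V. Fomin, P. A. Golovach, D. Sagunov and K. Simonov, Longest cycle above Erdős–Gallai bound, arXiv:2202.03061.
3. Z. Füredi, A. Kostochka, R. Luo and J. Verstraëte, Stability in the Erdős–Gallai Theorem on cycles and paths, II, *Discrete Math.* 341 (2018), 1253–1263.
4. Z. Füredi, A. Kostochka and J. Verstraëte, Stability in the Erdős–Gallai Theorems on cycles and paths, *J. Combin. Theory Ser. B* 121 (2016), 197–228.
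5. N. Ji and D. Ye, The number of cliques in graphs covered by long cycles, arXiv:2112.00070.
6. G. N. Kopylov, On maximal paths and cycles in a graph, *Soviet Math. Dokl.* 18 (1977), 593–596.
7. R. Luo, The maximum number of cliques in graphs without long cycles, *J. Combin. Theory Ser. B* 128 (2018), 219–226.
8. J. Ma and B. Ning, Stability results on the circumference of a graph, *Combinatorica* 40 (2020), 105–147.
9. J. Ma and L.-T. Yuan, A clique version of the Erdős–Gallai stability theorems, arXiv:2010.13667.
10. J. Ma and L.-T. Yuan, A stability result of the Pósa lemma, *SIAM J. Discrete Math.* 38 (2024).
11. B. Ning and J. Wang, The formula for Turán number of spanning linear forests, *Discrete Math.* 343 (2020), 111924.
12. L.-T. Yuan, Circumference, minimum degree and clique number, *Electron. J. Combin.* 31(4) (2024), P4.65.
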